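\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\DB}{\underline{\Omega}^{0}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}

\newtheorem{thm}[subsection]{Theorem}
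\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\begin{document}

\title{Stability of K\"ahler metrics on spaces with non-rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small deformations of a compact K\"ahler manifold are K\"ahler. This remains true for spaces with rational singularities, but not for all normal spaces. We determine exactly which normal isolated singularities of dimension at least three can be allowed: the first Betti number of the link must be twice the length of $R^{1}\rho_{*}\cO$, where $\rho$ is a resolution. Every other one is the only type of singularity on some projective variety that has arbitrarily small non-K\"ahler locally trivial deformations. We also settle the question for log canonical surface singularities, and we give a sufficient condition for non-isolated singularities.
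\end{abstract}

\maketitle

\section*{Introduction}

As in \cite{Gra} \cite{Moi} \cite{Bin}, a K\"ahler form on a complex space is a $(1,1)$-form that is locally $dd^{c}$ of a smooth strictly plurisubharmonic function, and a space carrying such a form is called K\"ahler. The stability theorem of Kodaira and Spencer \cite{KS} says that small deformations of a compact K\"ahler manifold are K\"ahler. To discuss the singular case, we use the following terms.

\begin{defn}
A compact K\"ahler space $X$ is K\"ahler stable if, for every proper flat morphism $\cX\rightarrow S$ with a fiber $X_{0}\cong X$, all fibers over a neighborhood of $0$ are K\"ahler.
\end{defn}

\begin{defn}
A normal isolated singularity $(V,v)$ is K\"ahler stable if every normal compact K\"ahler space whose singular points are all isomorphic to $(V,v)$ is K\"ahler stable.
\end{defn}

It has long been known that singular spaces need not be K\"ahler stable; see \cite{Moi} and \cite{Bin}. Bingener \cite[Thm. 6.3]{Bin} proved that a compact K\"ahler space $X$ is K\"ahler stable whenever the natural map
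\begin{equation}\label{eqBin}
H^{2}(X,\R)\rightarrow H^{2}(X,\cO_{X})
\end{equation}
is surjective. Namikawa \cite[Prop. 5]{Nam} verified this for rational singularities. Bingener's condition is global, and rationality is only a sufficient condition. This leaves the problem of deciding which singularities can be allowed in the theorem of Kodaira and Spencer. To our knowledge, no necessary and sufficient local condition was known.

In this paper, we solve the problem for isolated singularities of dimension at least three. Let $\rho:\tV\rightarrow V$ be a log resolution with exceptional divisor $E=\rho^{-1}(v)$. We write $b_{1}(V)$ for the first Betti number of the link, and we set
$$A=(R^{1}\rho_{*}\cO_{\tV})_{v},\qquad h^{1}(V)=\dim_{\C}A.$$
The natural map $H^{1}(E,\R)\rightarrow A$ is injective, and as a result $b_{1}(V)\leq 2h^{1}(V)$. Equality is a local form of Hodge symmetry. It says that $A/H^{1}(E,\Z)$, the identity component of the local Picard group, is compact.

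\begin{thm}\label{Thm1}
A normal isolated singularity $(V,v)$ of dimension $n\geq 3$ is K\"ahler stable if and only if
$$b_{1}(V)=2h^{1}(V).$$
The condition is also sufficient when $n=2$.
\end{thm}

The main point is necessity, which asks for a global counterexample with an arbitrary prescribed germ. For surfaces, the role of line bundles near the exceptional curve is classical. It underlies the non-projective surfaces of Grauert \cite{Gra}, the work of Fujiki \cite{Fuj83} on K\"ahler surfaces, and the family of rational surfaces with a simple elliptic point in the introduction of \cite{Kol}. Those examples start from a special surface and produce special singularities. We show that every germ of dimension at least three occurs in a family whose K\"ahler and projective fibers can be read off from $A$.

\begin{thm}\label{Thm2}
Let $(V,v)$ be a normal isolated singularity of dimension $n\geq 3$. There are a ball $\Delta\subset A$ centered at $0$ and a proper, locally trivial family $\cX\rightarrow\Delta$ of connected normal Moishezon spaces with the following properties.
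\begin{enumerate}
\item Each fiber $X_{\lambda}$ has exactly two singular points, both isomorphic to $(V,v)$.
\item $X_{\lambda}$ is K\"ahler if and only if $\lambda\in H^{1}(E,\R)$.
\item $X_{\lambda}$ is projective if and only if $\lambda\in H^{1}(E,\Q)$.
\end{enumerate}
\end{thm}

Sufficiency is obtained from Bingener's theorem, and it does not require isolated singularities. Let $\DB_{X}$ be the zeroth graded piece of the Du Bois complex.

\begin{thm}\label{Thm3}
Let $X$ be a normal compact K\"ahler space with a projective resolution $\pi:Y\rightarrow X$. Let $\Sigma\subset X$ be a closed analytic subset, possibly empty, with $\depth_{\Sigma}(\cO_{X})\geq 3$. Assume that for every $x\in X\setminus\Sigma$,
\begin{enumerate}
\item[(a)] the map $\cH^{1}(\DB_{X})_{x}\rightarrow (R^{1}\pi_{*}\cO_{Y})_{x}$ is zero;
\item[(b)] $W_{0}H^{1}(\pi^{-1}(x),\Q)=0$.
\end{enumerate}
Then the map \eqref{eqBin} is surjective, and $X$ is K\"ahler stable.
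\end{thm}

Condition (a) is automatic at Du Bois points. If $X$ is Cohen--Macaulay, then $\Sigma$ can be any subset of codimension three, so only the singularities in codimension two have to be examined.

The proof of Theorem \ref{Thm2} uses the Lefschetz theorem for $H^{2}$, and we do not know whether the condition of Theorem \ref{Thm1} is necessary for all surface singularities. In the last section we prove that it is for log canonical ones. This gives the following statement in every dimension.

\begin{thm}\label{Thm4}
An isolated log canonical singularity is K\"ahler stable if and only if the dual complex of $E$ has first Betti number zero.
\end{thm}

\section{K\"ahler stability and mixed Hodge structures}

Throughout this section, $X$ is a connected normal compact K\"ahler space of dimension $n$, and $\pi:Y\rightarrow X$ is a projective resolution. In particular, $Y$ is a compact K\"ahler manifold. A reduced compact K\"ahler space $Z$ has a hyperresolution by compact K\"ahler manifolds, so the following facts hold just as they do for projective varieties (see \cite{DB} \cite{Fuj80} \cite{GNPP} \cite{PS}).
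\begin{enumerate}
\item $H^{i}(Z,\Q)$ has a mixed Hodge structure whose Hodge types $(p,q)$ satisfy $p,q\geq 0$ and $p+q\leq i$. The cohomology of the mapping cone of a morphism between such spaces also has a functorial mixed Hodge structure, compatible with the long exact sequence.
\item There are natural maps $\C_{Z}\rightarrow\cO_{Z}\rightarrow\DB_{Z}$. The induced map $H^{i}(Z,\C)\rightarrow H^{i}(Z,\DB_{Z})$ is surjective with kernel $F^{1}$.
\item The map $\cO_{X}\rightarrow\bR\pi_{*}\cO_{Y}$ factors through $\DB_{X}$, and $\cH^{0}(\DB_{X})=\cO_{X}$ because $X$ is normal.
\end{enumerate}
On $H^{1}(Z,\C)$ we have $F^{1}\cap\overline{F^{1}}=0$. Hence, by (2),
\begin{equation}\label{eqInj}
H^{1}(Z,\R)\rightarrow H^{1}(Z,\cO_{Z})\quad\text{is injective.}
\end{equation}
Applying this to the reduced fibers of $\pi$, we see that $R^{1}\pi_{*}\R_{Y}\rightarrow R^{1}\pi_{*}\cO_{Y}$ is injective.

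\begin{lemma}\label{depthLemma}
If $\depth_{\Sigma}(\cO_{X})\geq 3$, then $R^{1}\pi_{*}\cO_{Y}$ has no nonzero local section supported on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\cT$ be a coherent sheaf, on an open subset of $X$, that is supported on $\Sigma$. The exact triangle formed by $\cO_{X}$, $\bR\pi_{*}\cO_{Y}$ and $\tau^{\geq 1}\bR\pi_{*}\cO_{Y}$ gives an exact sequence
$$\cE xt^{1}(\cT,\bR\pi_{*}\cO_{Y})\rightarrow\cH om(\cT,R^{1}\pi_{*}\cO_{Y})\rightarrow\cE xt^{2}(\cT,\cO_{X}).$$
The last term vanishes by the assumption on depth. Duality and Grauert--Riemenschneider vanishing give
$$\bR\cH om(\cT,\bR\pi_{*}\cO_{Y})\simeq\bR\cH om(\cT\otimes^{L}\pi_{*}\omega_{Y},\omega_{X}^{\bullet})[-n].$$
This complex lives in degrees $\geq n-\dim\Sigma\geq 3$. So the first term vanishes too, and there is no nonzero map from $\cT$ to $R^{1}\pi_{*}\cO_{Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
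We first identify $H^{2}(X,\cO_{X})$. By (a) and Lemma \ref{depthLemma}, the map $\cH^{1}(\DB_{X})\rightarrow R^{1}\pi_{*}\cO_{Y}$ is zero on all of $X$. The kernel of $H^{2}(X,\cO_{X})\rightarrow H^{2}(X,\DB_{X})$ is the image of a connecting map, which factors as
$$H^{0}(X,\cH^{1}(\DB_{X}))\rightarrow H^{0}(X,R^{1}\pi_{*}\cO_{Y})\rightarrow H^{2}(X,\cO_{X}).$$
So this kernel is zero. Together with (2), we obtain
\begin{equation}\label{eqGr}
H^{2}(X,\cO_{X})\cong H^{2}(X,\C)/F^{1}.
\end{equation}

Next we show that $W_{0}H^{2}(X,\Q)=0$. The fibers of $\pi$ are connected, so the second cohomology group of the mapping cone of $\pi$ is $M=H^{0}(X,R^{1}\pi_{*}\Q_{Y})$. We have an exact sequence of mixed Hodge structures
$$M\rightarrow H^{2}(X,\Q)\rightarrow H^{2}(Y,\Q),$$
whose last term is pure of weight two. Thus it is enough to show that $W_{0}M=0$. For each $x\in X$, the map $M\rightarrow H^{1}(\pi^{-1}(x),\Q)$ that takes the germ at $x$ is a morphism of mixed Hodge structures. Indeed, it is the restriction to the mapping cone of $\pi^{-1}(x)\rightarrow\{x\}$. By (b), an element of $W_{0}M$ is therefore supported on $\Sigma$. Since $R^{1}\pi_{*}\Q_{Y}$ injects into $R^{1}\pi_{*}\cO_{Y}$, such an element is zero by Lemma \ref{depthLemma}.

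So $H^{2}(X,\Q)$ has only weights one and two. By Hodge symmetry, each weight graded piece is the sum of $F^{1}$ and $\overline{F^{1}}$. Induction on the weight gives
$$H^{2}(X,\C)=F^{1}+\overline{F^{1}}.$$
If $\alpha,\beta\in F^{1}$, then $\alpha+\overline{\beta}$ is congruent modulo $F^{1}$ to the real class $\beta+\overline{\beta}$. By \eqref{eqGr}, the map \eqref{eqBin} is surjective. Bingener's theorem now shows that $X$ is K\"ahler stable.
\end{proof}

\begin{rmk}
Both (a) and (b) hold when $R^{1}\pi_{*}\cO_{Y}=0$. So Theorem \ref{Thm3} contains \cite[Prop. 5]{Nam}, where the same reduction to Bingener's theorem is used.
\end{rmk}

Now let $(V,v)$ be a normal isolated singularity of dimension $n\geq 2$. We always take $V$ to be a small contractible Stein representative, and we shrink it when needed. Let $\rho:\tV\rightarrow V$ be a projective log resolution that is an isomorphism away from $v$, and let $E=\bigcup E_{i}$ be the reduced exceptional divisor. Then $\tV$ retracts onto $E$, and $A=H^{1}(\tV,\cO_{\tV})$. By \eqref{eqInj}, the composition
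\begin{equation}\label{eqA}
H^{1}(E,\R)\rightarrow A\rightarrow H^{1}(E,\cO_{E})
\end{equation}
is injective, so we regard $H^{1}(E,\R)$ as a real subspace of $A$. The negativity lemma \cite[Lemma 3.39]{KM} gives
\begin{equation}\label{eqNeg}
\text{the classes $[E_{i}]\in H^{2}(\tV,\R)$ are linearly independent.}
\end{equation}
These classes come from a basis of $H^{2}_{E}(\tV,\R)$, and $H^{1}_{E}(\tV,\R)=0$. It follows that $H^{1}(\tV,\R)\cong H^{1}(\tV\setminus E,\R)$. Hence $b_{1}(V)=b_{1}(E)\leq 2h^{1}(V)$.

\begin{lemma}\label{isolatedLemma}
The following are equivalent:
\begin{enumerate}
\item $b_{1}(V)=2h^{1}(V)$;
\item $H^{1}(E,\R)=A$;
\item conditions {\rm (a)} and {\rm (b)} of Theorem \ref{Thm3} hold at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two are equivalent by counting real dimensions. The exact triangle
$$\DB_{V}\rightarrow\bR\rho_{*}\cO_{\tV}\oplus\C_{v}\rightarrow\bR\rho_{*}\cO_{E}\xrightarrow{+1}$$
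shows that the image of $\cH^{1}(\DB_{V})_{v}$ in $A$ is the kernel $K$ of the second map in \eqref{eqA}. That map is surjective, because $\DB_{E}\simeq\cO_{E}$ and the surjection $H^{1}(E,\C)\rightarrow H^{1}(E,\cO_{E})$ factors through $A$. Put $w=\dim W_{0}H^{1}(E,\Q)$ and $2g=\dim Gr^{W}_{1}H^{1}(E,\Q)$. Then
$$b_{1}(V)=w+2g,\qquad h^{1}(V)=\dim K+w+g.$$
So $2h^{1}(V)-b_{1}(V)=2\dim K+w$, which vanishes exactly when (a) and (b) hold.
\end{proof}

\begin{cor}\label{suffCor}
A normal compact K\"ahler space with isolated singularities is K\"ahler stable if $b_{1}=2h^{1}$ at each singular point.
\end{cor}

\section{K\"ahler stability and local Picard groups}

The notation $V$, $\tV$, $E$ and $A$ is that of the previous section. By the exponential sequence, each $\lambda\in A$ defines a topologically trivial line bundle $L(\lambda)$ on $\tV$. All topologically trivial line bundles arise in this way, and $L(\lambda)$ is trivial exactly when $\lambda\in H^{1}(E,\Z)$. If $\Delta$ is a ball or a vector space, then $H^{1}(\tV\times\Delta,\cO)=A\otimes\cO(\Delta)$. So the topologically trivial line bundles on $\tV\times\Delta$ are the $L(\lambda)$ with $\lambda:\Delta\rightarrow A$ holomorphic.

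Let $\cP$ be the sheaf of real pluriharmonic functions. On a complex manifold, $H^{1}(\cP)$ is the space of closed real $(1,1)$-forms modulo $dd^{c}$ of smooth functions. A line bundle $M$ has a class $c(M)\in H^{1}(\cP)$, represented by the curvature of any metric. On a compact K\"ahler manifold, $H^{1}(\cP)$ is the real $(1,1)$-part of $H^{2}$, by the $dd^{c}$-lemma.

\begin{lemma}\label{localLemma}
Let $\lambda\in A$. If $\lambda\in H^{1}(E,\R)$, then $c(L(\lambda))=0$. Conversely, if $c(L(\lambda))$ lies in the real span of the classes $c(\cO_{\tV}(E_{i}))$, then $\lambda\in H^{1}(E,\R)$.
\end{lemma}

\begin{proof}
Consider the exact sequence
$$0\rightarrow\R\rightarrow\cO_{\tV}\xrightarrow{\mathrm{Im}}\cP\rightarrow 0.$$
If $\lambda_{jk}$ is a cocycle for $\lambda$, then $L(\lambda)$ has transition functions $\exp(2\pi i\lambda_{jk})$. So $c(L(\lambda))$ is a fixed nonzero multiple of $\mathrm{Im}(\lambda)$, and it vanishes exactly when $\lambda\in H^{1}(E,\R)$. If $c(L(\lambda))=\sum r_{i}\,c(\cO_{\tV}(E_{i}))$, then $\sum r_{i}[E_{i}]=0$ in $H^{2}(\tV,\R)$, and all $r_{i}$ vanish by \eqref{eqNeg}.
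\end{proof}

By \cite[Thm. 3.8]{Art}, $(V,v)$ is a germ of a normal affine variety $U$ that is smooth away from $v$. We take $\rho$ to be the restriction of a log resolution $\widetilde{U}\rightarrow U$ that blows up an ideal $\mathfrak{a}$ cosupported at $v$. Write $\mathfrak{a}\cO_{\widetilde U}=\cO_{\widetilde U}(-N)$. Then $N$ is effective with support $E$, and $-N$ is $\rho$-ample. Our first goal is to extend the bundles $L(\lambda)$ to a family of projective varieties.

\begin{prop}\label{algProp}
There are a ball $\Delta\subset A$ centered at $0$, projective morphisms
$$\cZ\xrightarrow{\sigma}\cB\rightarrow\Delta,$$
and a line bundle $\cL$ on $\cZ$ such that:
\begin{enumerate}
\item $\cZ\rightarrow\Delta$ is smooth with connected fibers;
\item $\cB$ contains $V\times\Delta$ as an open subset, compatibly with the maps to $\Delta$; the map $\sigma$ is $\rho\times\mathrm{id}$ over $V\times\Delta$, and it is an isomorphism away from $\{v\}\times\Delta$;
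\item $\cL|_{\tV\times\{\lambda\}}\cong L(\lambda)$ for every $\lambda\in\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Resolving a compactification gives a smooth family only over a general parameter, while we need it over the special parameter $\lambda=0$. So we extend several line bundles at once, and then take an integral combination of them that is trivial on $\tV$ at a general parameter. Put $h=\dim_{\R}A$, and let $S$ be the affine space $A^{h+1}$, with projections $s_{1},\dots,s_{h+1}$ to $A$.

\emph{Step 1: approximation.} Let $\fm=\fm_{v}+\fm_{0}$ be the ideal of the point $(v,0)\in U\times S$. The subspaces of $\tV\times S$ defined by the powers of $\fm$ are projective schemes. By GAGA and Grothendieck's existence theorem, the restrictions of $L(s_{i})$ to these subspaces define a line bundle on the base change of $\widetilde{U}\times S$ to the completed local ring at $(v,0)$. The functor that sends an algebra to the Picard group of the corresponding base change of $\widetilde{U}\times S$ commutes with filtered colimits. So Artin approximation \cite[Thm. 1.12]{Art} applies. For any $k$, it gives an affine \'etale neighborhood
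$$(\cU,u_{0})\rightarrow(U\times S,(v,0))$$
and line bundles $\cL_{1},\dots,\cL_{h+1}$ on $\cU\times_{U}\widetilde{U}$ with $\cL_{i}\cong L(s_{i})$ modulo $\fm^{k+1}$. Let $E^{(k)}\subset\tV$ be the subspace defined by $\fm_{v}^{k}$. By the theorem on formal functions, we can choose $k$ so that $A\rightarrow H^{1}(E^{(k)},\cO)$ is injective.

Identify an analytic neighborhood of $u_{0}$ with $V\times\Delta'$, where $\Delta'\subset S$ is a ball around $0$. On $\tV\times\Delta'$ the bundle $\cL_{i}$ is topologically trivial, since this is so on $E\times\{0\}$. Thus $\cL_{i}\cong L(\lambda_{i})$ there, with $\lambda_{i}:\Delta'\rightarrow A$ holomorphic. Since $\fm^{k+1}\subset\fm_{v}^{k}+\fm_{0}^{2}$, the bundle $L(\lambda_{i}-s_{i})$ is trivial on $E^{(k)}\times\Spec(\cO_{S}/\fm_{0}^{2})$. Apply the exponential sequence on this space. After subtracting an element of $H^{1}(E,\Z)$ from $\lambda_{i}$, we get
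$$\lambda_{i}\equiv s_{i}\pmod{\fm_{0}^{2}}.$$
So we may assume that $(\lambda_{1},\dots,\lambda_{h+1}):\Delta'\rightarrow A^{h+1}$ is an open embedding.

\emph{Step 2: compactification.} Let $T$ be the connected component through $u_{0}$ of the preimage of $\{v\}\times S$ in $\cU$. It is \'etale over $S$, and it contains $\Delta'$ as an analytic open subset. The projection $\cU\times_{S}T\rightarrow T$ has a tautological section $\tau$. Its image is open and closed in the preimage of $\{v\}\times T$ under the \'etale map $\cU\times_{S}T\rightarrow U\times T$. Delete the rest of that preimage, and let $\cU'$ be the connected component containing $\tau(T)$. Then $\cU'$ is normal, it is smooth away from $\tau(T)$, and it contains $V\times\Delta'$ as an analytic open subset.

Choose a compactification $\cB'$ of $\cU'$ that is projective over $T$. The section $\tau(T)$ is closed in $\cB'$, so by resolving the singularities in the boundary we may assume that $\cB'\setminus\tau(T)$ is smooth. The fibers of $\cB'\rightarrow T$ are connected, because its Stein factorization is irreducible and has a section. Let $\cZ'\rightarrow\cB'$ be the blow-up of the ideal that equals $\mathfrak{a}\cO_{\cU'}$ on $\cU'$ and is trivial away from $\tau(T)$. The variety $\cZ'$ is smooth. So the pullbacks of the $\cL_{i}$ extend to $\cZ'$, and $\cZ'\rightarrow T$ is smooth over a dense Zariski open subset $T^{\circ}$.

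\emph{Step 3: choice of the base point.} Consider the tuples in $A^{h+1}$ whose first $h$ entries form a real basis of $A$ and whose last entry is a rational combination of them. They are dense in the Euclidean topology. Hence there are $t_{0}\in\Delta'\cap T^{\circ}$ and integers $m_{i}$, not all zero, with
$$\sum m_{i}\lambda_{i}(t_{0})=0.$$
The map $\sum m_{i}\lambda_{i}:\Delta'\rightarrow A$ is a submersion. Choose a local section $\Delta\rightarrow\Delta'\cap T^{\circ}$ of it that sends $0$ to $t_{0}$. The pullbacks of $\cZ'$, $\cB'$ and $\bigotimes\cL_{i}^{m_{i}}$ to $\Delta$ have the required properties.
\end{proof}

For the rest of this section, assume $n\geq 3$. We denote fibers by $Z_{\lambda}$ and $B_{\lambda}$. The space $X_{\lambda}$ will be a small modification of a double cover of $B_{\lambda}$. Using exceptional curves of small modifications to obstruct projectivity is a classical device. Here we arrange that any class that is positive on these curves involves $L(\lambda)$ at exactly one of the two points over $v$.

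Let $H$ be a relatively very ample line bundle on $\cB$. We may assume that it is trivial on $V\times\Delta$. Fix $k$ such that $\sigma^{*}H^{k}(-N)$ is ample on $Z_{0}$, and put
$$M_{1}=\cL\otimes\sigma^{*}H^{kr}(-rN),\qquad M_{2}=\cL^{-1}\otimes\sigma^{*}H^{kr}(-rN),\qquad \ell=2kr.$$
Take $r$ so large that, on the central fibers, $M_{1}$ and $M_{2}\otimes\sigma^{*}H^{-1}$ are very ample, and $M_{1}$, $M_{2}$ and $H^{\ell}$ have no higher cohomology. Both $\cZ$ and $\cB$ are flat over $\Delta$, so the sections of these last three bundles extend from the central fibers after shrinking $\Delta$. Let $e$ be the canonical section of $\cO(2rN)$, and note that $M_{1}\otimes M_{2}(2rN)=\sigma^{*}H^{\ell}$.

Choose a general $u\in H^{0}(Z_{0},M_{1})$. Its zero divisor $D$ is smooth, irreducible and not contained in $E$. Let $[y_{0}:y_{1}]$ be coordinates on $\PP^{1}$, and let $P$ be the blow-up of $Z_{0}\times\PP^{1}$ along $\{u=y_{1}=0\}$. The exceptional divisor $G$ is a $\PP^{1}$-bundle over $D$, and we call its fibers rulings. Let $\xi$ be the pullback of $\cO_{\PP^{1}}(1)$, and let $P^{\circ}\subset P$ be the preimage of $Z_{0}\setminus E$. Consider the sections
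\begin{equation}\label{eqf}
f=p\,y_{1}^{2}+s\,y_{0}y_{1}+uwe\,y_{0}^{2},\qquad p,s\in H^{0}(B_{0},H^{\ell}),\quad w\in H^{0}(Z_{0},M_{2}).
\end{equation}
The divisors $\mathrm{div}(f)-G$ form a linear system $\mathfrak{d}$ on $P$.

\begin{lemma}\label{systemLemma}
The system $\mathfrak{d}$ embeds $P^{\circ}$ as a locally closed subvariety of a projective space. A general member $Y_{0}$ is smooth. After shrinking $V$, the part of $Y_{0}$ over $\tV$ is a disjoint union of two copies $\tV^{0}$ and $\tV^{1}$ of $\tV$. The bundle $\xi$ is trivial on both, $G$ cuts out $D$ on $\tV^{0}$, and $G$ is disjoint from $\tV^{1}$.
\end{lemma}

\begin{proof}
Over $Z_{0}\setminus E$, the sections
$$g\,y_{1}\quad\text{and}\quad uw'e\,y_{0},\qquad g\in H^{0}(B_{0},H^{\ell-1}),\quad w'\in H^{0}(Z_{0},M_{2}\otimes\sigma^{*}H^{-1}),$$
generate a twist of the ideal $(u,y_{1})$. So they embed $P^{\circ}$ in the product of $(Z_{0}\setminus E)\times\PP^{1}$ with a projective space. The sections of $H\boxtimes\cO(1)$ embed $(Z_{0}\setminus E)\times\PP^{1}$. Since $\sigma_{*}\cO_{Z_{0}}=\cO_{B_{0}}$, the product of a section of the first kind with one of the second kind has the form \eqref{eqf}. This proves the first claim, and $Y_{0}\cap P^{\circ}$ is smooth by Bertini's theorem.

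For general $f$, neither $p$ nor $s$ vanishes at $v$, while $uwe$ descends to a section on $B_{0}$ that vanishes at $v$. So over a small $V$ we can factor
$$f=p\,(y_{1}-\eta_{0}y_{0})(y_{1}-\eta_{1}y_{0}),$$
where $\eta_{0}$ and $\eta_{1}$ are holomorphic on $V$, and $p$, $s$, $\eta_{1}$ and $\eta_{1}-\eta_{0}$ are nowhere zero. On $\tV$, the function $\eta_{0}=uwe/(p\eta_{1})$ is divisible by $u$. Thus the center of the blow-up is the divisor $D$ inside the graph of $\eta_{0}$, and it does not meet the graph of $\eta_{1}$. Over $\tV$, the divisor $\mathrm{div}(f)-G$ is the union of the strict transforms of the two graphs. The remaining claims follow.
\end{proof}

Extend $u$, $p$, $s$ and $w$ over $\Delta$, and carry out the same construction in the family. After shrinking $\Delta$ and $V$, we obtain a smooth projective family $\cY\rightarrow\Delta$ with a map $\varphi:\cY\rightarrow\cZ$ of degree two. The factorization in the proof above persists, so the part of $\cY$ over $\tV\times\Delta$ is $(\tV^{0}\sqcup\tV^{1})\times\Delta$. On the fiber $Y_{\lambda}$,
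\begin{equation}\label{eqSheets}
\cO(G)|_{\tV^{0}}\cong L(\lambda)(-rN),\qquad\text{while}\quad \cO(G)|_{\tV^{1}},\ \ \xi|_{\tV^{0}},\ \ \xi|_{\tV^{1}}\quad\text{are trivial.}
\end{equation}
Let $E^{j}\subset\tV^{j}$ be the copy of $E$. We define $\pi:\cY\rightarrow\cX$ by replacing each $\tV^{j}\times\Delta$ with a copy $V^{j}\times\Delta$ of $V\times\Delta$. Then $\cX\rightarrow\Delta$ is proper and locally trivial. Its fibers are normal Moishezon spaces with exactly two singular points, both isomorphic to $(V,v)$.

The map $Y_{\lambda}\rightarrow B_{\lambda}\times\PP^{1}$ descends to a holomorphic map
$$\mu:X_{\lambda}\rightarrow B_{\lambda}\times\PP^{1},$$
which embeds $V^{j}$ as the graph of $\eta_{j}$. The positive dimensional fibers of $\mu$ are the rulings contained in $Y_{\lambda}$. By \eqref{eqf}, these are the rulings over the points where $u=w=s=0$. Such points exist on every $Z_{\lambda}$, because $n\geq 3$ and
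$$M_{1}\cdot M_{2}\cdot(\sigma^{*}H)^{n-2}>0.$$
They lie outside $\tV$, since $s$ has no zero there. So each $Y_{\lambda}$ contains a curve $C$ with
\begin{equation}\label{eqCurve}
G\cdot C=-1,\qquad \xi\cdot C=0,\qquad \varphi(C)\ \text{a point},\qquad C\cap(\tV^{0}\cup\tV^{1})=\emptyset.
\end{equation}

\begin{lemma}\label{LefLemma}
For every $\lambda\in\Delta$, the manifold $Y_{\lambda}$ is connected and $H^{1}(Y_{\lambda},\Q)=\varphi^{*}H^{1}(Z_{\lambda},\Q)$. Moreover, $H^{2}(Y_{\lambda},\Q)$ is spanned by $\varphi^{*}H^{2}(Z_{\lambda},\Q)$ and the classes of $\xi$, $G$, and the components of $E^{0}\cup E^{1}$.
\end{lemma}

\begin{proof}
The families $\cY$ and $\cZ$ are smooth and proper over $\Delta$, so we may take $\lambda=0$. Put $Z^{\circ}=Z_{0}\setminus E$ and $Y^{\circ}=Y_{0}\setminus(E^{0}\cup E^{1})$. By Lemma \ref{systemLemma}, $Y^{\circ}$ is a general hyperplane section of the smooth quasi-projective variety $P^{\circ}$, which has dimension $n+1$. The Lefschetz theorem for such varieties \cite[Part II, \S 1.2]{GM} says that
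$$H^{i}(P^{\circ},\Q)\cong H^{i}(Y^{\circ},\Q)\quad\text{for $i<n$,}$$
and so for $i\leq 2$. In particular, $Y_{0}$ is connected. Since $D\setminus E$ is connected, the blow-up formula gives
$$H^{1}(P^{\circ},\Q)=H^{1}(Z^{\circ},\Q),\qquad H^{2}(P^{\circ},\Q)=H^{2}(Z^{\circ},\Q)\oplus\Q\,\xi\oplus\Q\,G.$$

Let $\alpha\in H^{i}(Y_{0},\Q)$ with $i=1$ or $2$. After subtracting a combination of $\xi$ and $G$ when $i=2$, we have $\alpha|_{Y^{\circ}}=\varphi^{*}\beta^{\circ}$ for some $\beta^{\circ}\in H^{i}(Z^{\circ},\Q)$. The map $Y^{\circ}\rightarrow Z^{\circ}$ is proper of degree two, so $\beta=\frac{1}{2}\varphi_{*}\alpha$ restricts to $\beta^{\circ}$. Thus $\alpha-\varphi^{*}\beta$ comes from $H^{i}_{E^{0}\cup E^{1}}(Y_{0},\Q)$. This group is zero for $i=1$, and it is spanned by the classes of the components for $i=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
It remains to prove (2) and (3). Fix $\lambda\in\Delta$ and drop it from the notation for the fibers.

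Suppose that $X$ has a K\"ahler form $\omega$. Shrink $V$ so that $\omega$ has a potential on $V^{0}$ and on $V^{1}$. By Lemma \ref{LefLemma},
\begin{equation}\label{eqClass}
[\pi^{*}\omega]=\varphi^{*}\beta+b\,\xi-a\,G+E',
\end{equation}
where $\beta\in H^{2}(Z,\R)$, $a,b\in\R$, and $E'$ is a real divisor supported on $E^{0}\cup E^{1}$. By \eqref{eqCurve},
$$a=\int_{C}\pi^{*}\omega>0.$$
The class $\varphi^{*}\beta$ has type $(1,1)$, and $\varphi^{*}$ is an injective morphism of Hodge structures. So $\beta\in H^{1}(Z,\cP)$, and \eqref{eqClass} holds in $H^{1}(Y,\cP)$. Restrict it to $\tV^{0}$ and to $\tV^{1}$. By \eqref{eqSheets}, we obtain two congruences in $H^{1}(\tV,\cP)$ modulo the span of the $c(\cO_{\tV}(E_{i}))$:
$$0\equiv\beta|_{\tV}-a\,c(L(\lambda)),\qquad 0\equiv\beta|_{\tV}.$$
Since $a\neq 0$, Lemma \ref{localLemma} gives $\lambda\in H^{1}(E,\R)$.

Conversely, suppose that $\lambda\in H^{1}(E,\R)$. On the ambient blow-up, choose a metric on $\cO(-G)$ whose curvature is positive along the rulings. Let $\theta$ be the restriction of this curvature form to $X_{reg}=Y\setminus(E^{0}\cup E^{1})$. By \eqref{eqSheets} and Lemma \ref{localLemma}, $\theta=dd^{c}\psi_{j}$ on $V^{j}\setminus\{v\}$ for a smooth function $\psi_{j}$. Let $\chi_{j}$ be a smooth function with compact support in $V^{j}$ that equals $1$ near $v$. Then
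$$\theta'=\theta-dd^{c}(\chi_{0}\psi_{0}+\chi_{1}\psi_{1})$$
extends by zero to a form on $X$ that vanishes on an open neighborhood $O\subset V^{0}\cup V^{1}$ of the singular points. Let $\omega_{0}$ be a K\"ahler form on $B\times\PP^{1}$, and consider
$$\omega=\theta'+\kappa\,\mu^{*}\omega_{0},\qquad \kappa>0.$$
This is a K\"ahler form on $O$, because $\mu$ is an embedding there. On the compact set $X\setminus O$, the form $\mu^{*}\omega_{0}$ is semipositive, and its null vectors are those killed by $d\mu$. A nonzero such vector is tangent to a ruling at a point outside $V^{0}\cup V^{1}$, so $\theta'=\theta$ is positive on it. By compactness of the unit tangent bundle over $X\setminus O$, the form $\omega$ is K\"ahler for large $\kappa$. This proves (2).

Next suppose that $\lambda\in H^{1}(E,\Q)$, and choose $m>0$ with $m\lambda\in H^{1}(E,\Z)$. By \eqref{eqSheets}, $\cO(-mG)$ is trivial on both $V^{j}\setminus\{v\}$. So its restriction to $X_{reg}$ extends to a line bundle on $X$. This bundle is ample on every fiber of $\mu$. Hence $\mu$ is a projective morphism, and $X$ is projective.

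Finally, suppose that $X$ has an ample line bundle $M$, and shrink $V$ so that $M$ is trivial on $V^{0}\cup V^{1}$. The class of $\pi^{*}M$ has the form \eqref{eqClass} with rational coefficients, with $\beta$ of type $(1,1)$, and with $a>0$. By Lemma \ref{LefLemma}, the map $\Pic^{0}(Z)\rightarrow\Pic^{0}(Y)$ is surjective. So, after replacing $M$ by a power, the Lefschetz $(1,1)$-theorem gives a line bundle $M'$ on $Z$ with
$$\pi^{*}M\cong\varphi^{*}M'\otimes\xi^{b}\otimes\cO_{Y}(-aG+E').$$
Comparing the restrictions to $\tV^{0}$ and $\tV^{1}$, we find that $L(a\lambda)\cong\cO_{\tV}(\sum r_{i}E_{i})$ for some integers $r_{i}$. They vanish by \eqref{eqNeg}. Thus $a\lambda\in H^{1}(E,\Z)$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Sufficiency is Corollary \ref{suffCor}. Suppose that $n\geq 3$ and $b_{1}(V)\neq 2h^{1}(V)$. Then $H^{1}(E,\R)$ is a proper real subspace of $A$. In the family of Theorem \ref{Thm2}, the fiber $X_{0}$ is projective, and $X_{\lambda}$ is not K\"ahler for $\lambda$ outside this subspace. So $X_{0}$ is not K\"ahler stable.
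\end{proof}

\begin{rmk}
The answer in Theorem \ref{Thm1} does not change if one only considers projective varieties and their locally trivial deformations. If $H^{1}(E,\R)$ does not span $A$ over $\C$, we can restrict $\cX$ to a disc over which the central fiber is the only K\"ahler fiber.
\end{rmk}

\begin{cor}
Let $Z$ be a connected projective manifold with $\dim Z\geq 2$, and let $M$ be an ample line bundle. The vertex of the cone $\Spec\bigoplus_{m\geq 0}H^{0}(Z,M^{m})$ is K\"ahler stable if and only if
$$H^{1}(Z,M^{m})=0\quad\text{for all $m\geq 1$.}$$
\end{cor}

\begin{proof}
The total space of $M^{-1}$ resolves the cone, with $E=Z$ and $A=\bigoplus_{m\geq 0}H^{1}(Z,M^{m})$. Also $b_{1}(Z)=2\dim H^{1}(Z,\cO_{Z})$. Now apply Theorem \ref{Thm1}.
\end{proof}

\section{On log canonical singularities}

In this section $(V,v)$ is an isolated log canonical singularity. It is Du Bois by \cite{KK}, so condition (a) holds. The group $W_{0}H^{1}(E,\Q)$ is the first cohomology of the dual complex of $E$. Therefore Lemma \ref{isolatedLemma} and Theorem \ref{Thm1} prove Theorem \ref{Thm4}, except for necessity in dimension two.

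A log canonical surface singularity whose dual graph has a loop is a cusp \cite[Thm. 4.7]{KM}. The exceptional curve of its minimal resolution is a cycle of $r\geq 1$ rational curves, and their self-intersection numbers determine the singularity \cite{Lau}. The spaces $A$ and $H^{1}(E,\R)$ do not depend on the resolution, and we now use the minimal one. For a cusp we have $A\cong H^{1}(E,\cO_{E})$, so
$$A/H^{1}(E,\Z)\cong\Pic^{0}(E)\cong\C^{*},$$
and $H^{1}(E,\R)$ maps onto the unit circle. The construction below is modeled on the classical one, in which points of a plane cubic are blown up (see the introduction of \cite{Kol}). To obtain every cusp, we replace the plane by an elliptic modular surface.

\begin{prop}\label{cuspProp}
No cusp singularity is K\"ahler stable.
\end{prop}

\begin{proof}
Let $S$ be the elliptic modular surface of the group $\Gamma_{1}(5r)$. This group has a regular cusp of width $r$, so $S$ has a fiber $\Phi$ of type $I_{r}$. By Shioda \cite{Shi}, $H^{1,1}(S,\R)$ is spanned by the classes of the zero section and the components of the fibers. Let $\Lambda$ be the group of divisors generated by these curves.

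The smooth locus of $\Phi$ is a group isomorphic to $\C^{*}\times\Z/r$. We can choose distinct torsion points $x_{1},\dots,x_{k}$ of it, with $k\geq 1$, such that blowing them up turns $\Phi$ into a cycle with the self-intersection numbers of the given cusp. For $t\in\C^{*}$ near $1$, let $Y_{t}$ be the blow-up of $S$ at $tx_{1},x_{2},\dots,x_{k}$. Denote the exceptional curves by $e_{i}$ and the strict transform of $\Phi$ by $E$. Let $X_{t}$ be the contraction of $E$. Its only singular point is the given cusp. Since the geometric genus of this point is constant, the $X_{t}$ form a flat family \cite{Rie}.

Let $\Gamma$ be the group of divisors
$$Q=Q_{S}-\sum a_{i}e_{i},\qquad Q_{S}\in\Lambda,\quad a_{i}\in\Z,$$
that have degree zero on each component of $E$, where $Q_{S}$ is pulled back to $Y_{t}$. The classes of these divisors span the orthogonal complement of the components of $E$ in $H^{1,1}(Y_{t},\R)$. We claim that
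\begin{equation}\label{eqCusp}
\cO(Q)|_{E}=\zeta\,t^{\pm a_{1}}\quad\text{in $\Pic^{0}(E)\cong\C^{*}$,}
\end{equation}
where $\zeta$ is a root of unity and the sign does not depend on $Q$. Replacing $x_{1}$ by $tx_{1}$ multiplies $\cO_{\Phi}(x_{1})$ by $t^{\pm 1}$, so it is enough to treat $t=1$. Over a small disc in the base of $S$, each $x_{i}$ extends to a torsion section $\overline{x}_{i}$. The divisor $Q_{S}-\sum a_{i}\overline{x}_{i}$ has degree zero on the fibers, and its horizontal components are torsion sections. So over the disc a multiple of it is linearly equivalent to a divisor supported on $\Phi$. That divisor has degree zero on each component of $\Phi$, so it is a multiple of $\Phi$ and is principal. This proves \eqref{eqCusp}.

Take $t=1$. Since $E$ is negative definite, $\Gamma$ contains a divisor $Q$ that is the sum of an ample divisor and an effective divisor supported on $E$. By \eqref{eqCusp}, a multiple of $Q$ is trivial near $E$ and descends to $X_{1}$. It has positive square and positive degree on every curve of $X_{1}$. So $X_{1}$ is projective by the Nakai--Moishezon criterion.

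Now suppose that $X_{t}$ has a K\"ahler form. Its pullback to $Y_{t}$ has class $\sum b_{j}\,c(\cO(Q_{j}))$ in $H^{1}(Y_{t},\cP)$, with $b_{j}\in\R$ and $Q_{j}\in\Gamma$. Near $E$, write $\cO(Q_{j})\cong L(\lambda_{j})$. The form has a potential near $E$, so $\sum b_{j}\lambda_{j}\in H^{1}(E,\R)$ by Lemma \ref{localLemma}. By \eqref{eqCusp}, this says that
$$\Big(\sum b_{j}\,Q_{j}\cdot e_{1}\Big)\log|t|=0.$$
The first factor is the area of $e_{1}$, which is positive. Hence $X_{t}$ is not K\"ahler when $|t|\neq 1$.
\end{proof}

This completes the proof of Theorem \ref{Thm4}.

\begin{cor}
Simple elliptic singularities and cones over abelian varieties are K\"ahler stable. Hilbert modular cusps of dimension $n\geq 2$ are not.
\end{cor}

\begin{proof}
All of these singularities are log canonical. The dual complex is a point in the first two cases, and it is homotopy equivalent to a real torus of dimension $n-1$ in the last.
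\end{proof}

\begin{thebibliography}{GNPP88}

\bibitem[Art69]{Art} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem[Bin83]{Bin} J. Bingener, \emph{On deformations of K\"ahler spaces. I}, Math. Z. 182 (1983), 505--535.

\bibitem[DB81]{DB} Ph. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109 (1981), 41--81.

\bibitem[Fuj80]{Fuj80} A. Fujiki, \emph{Duality of mixed Hodge structures of algebraic varieties}, Publ. Res. Inst. Math. Sci. 16 (1980), 635--667.

\bibitem[Fuj83]{Fuj83} A. Fujiki, \emph{K\"ahlerian normal complex surfaces}, T\^ohoku Math. J. 35 (1983), 101--117.

\bibitem[GM88]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GNPP88]{GNPP} F. Guill\'en, V. Navarro Aznar, P. Pascual-Gainza and F. Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, Springer, 1988.

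\bibitem[Gra62]{Gra} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

\bibitem[KK10]{KK} J. Koll\'ar and S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010), 791--813.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kol21]{Kol} J. Koll\'ar, \emph{Seshadri's criterion and openness of projectivity}, arXiv:2105.06242.

\bibitem[KS60]{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures. III. Stability theorems for complex structures}, Ann. of Math. 71 (1960), 43--76.

\bibitem[Lau73]{Lau} H. Laufer, \emph{Taut two-dimensional singularities}, Math. Ann. 205 (1973), 131--164.

\bibitem[Moi75]{Moi} B. Moishezon, \emph{Singular K\"ahlerian spaces}, in Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, 343--351.

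\bibitem[Nam01]{Nam} Y. Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001), 123--147.

\bibitem[PS08]{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Rie76]{Rie} O. Riemenschneider, \emph{Familien komplexer R\"aume mit streng pseudokonvexer spezieller Faser}, Comment. Math. Helv. 51 (1976), 547--565.

\bibitem[Shi72]{Shi} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972), 20--59.

\end{thebibliography}

\end{document}
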